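\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\title{Off-diagonal Folkman numbers are polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For integers $t \ge s \ge 3$, the Folkman number $F(s,t)$ is the smallest order of a $K_{t+1}$-free graph in which every red/blue edge-colouring contains a red $K_s$ or a blue $K_t$. It is at least the Ramsey number $R(s,t)$, which equals $t^{s-1+o(1)}$ for fixed $s$ by a recent theorem of Brada\v{c}. The best known upper bound, due to Balogh and Samotij, is $2^{O(t^3)}$. We prove that for every fixed $s$ and all large $t$,
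\[ t^{s-1} e^{c\sqrt{\log t}} \le F(s,t) \le t^{3s-2+o(1)}, \]
where $c > 0$ is an absolute constant. Thus off-diagonal Folkman numbers are bounded by an absolute power of the corresponding Ramsey numbers, while the ratio of the two tends to infinity. The upper bound comes from a random construction in an affine plane, and the lower bound from a container argument for the large cliques of a $K_{t+1}$-free graph.
\end{abstract}

\section{Introduction}

For a graph $G$ and integers $t \ge s \ge 3$, write $G \to (K_s,K_t)$ if every red/blue colouring of the edges of $G$ contains a red $K_s$ or a blue $K_t$. The smallest order of such a graph is the Ramsey number $R(s,t)$. Any such graph contains $K_t$, and Folkman \cite{folkman}, answering a question of Erd\H{o}s and Hajnal, showed in 1970 that it need not contain a larger clique. The smallest order of a $K_{t+1}$-free graph $G$ with $G \to (K_s,K_t)$ is called the \emph{Folkman number}. We denote it by $F(s,t)$; the notation $F_e(s,t;t+1)$ is also common.

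The main quantitative problem is to decide how much larger Folkman numbers are than Ramsey numbers. The construction of Folkman, and its extension to more colours by Ne\v{s}et\v{r}il and R\"odl \cite{nr}, produce enormous graphs. Using Ramsey properties of random graphs, R\"odl, Ruci\'nski and Schacht \cite{rrs1}, and independently Conlon and Gowers, obtained doubly exponential bounds on $F(t,t)$. With hypergraph containers this was improved to $2^{O(t^4 \log t)}$ in \cite{rrs2}, and then by Balogh and Samotij \cite{bs}, whose result gives
\begin{equation} \label{eq:old}
F(s,t) \le F(t,t) \le 2^{O(t^3)}.
\end{equation}
It has been asked whether $F(t,t) \le 2^{O(t)}$, or equivalently, whether $F(t,t)$ is bounded by a power of $R(t,t)$ (see \cite{cfs}). In the other direction, Lin \cite{lin} showed that $G \to (K_s,K_t)$ implies $\chi(G) \ge R(s,t)$. This leads to lower bounds which exceed $R(s,t)$ (see e.g.~\cite{nenov}), but for fixed $s$ only by a bounded factor.

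The gap is particularly wide in the off-diagonal case, where $s$ is fixed and $t \to \infty$. Here the bound of Erd\H{o}s and Szekeres \cite{es} and a recent theorem of Brada\v{c} \cite[Theorem 1.1]{bradac} give
\begin{equation} \label{eq:ramsey}
c_s \frac{t^{s-1}}{(\log t)^{2s-4}} \le R(s,t) \le t^{s-1}
\end{equation}
for some $c_s > 0$. Induced Ramsey numbers are now also known to be polynomial in this regime, as conjectured by Kohayakawa, Pr\"omel and R\"odl \cite{kpr} (see \cite{acfk,nenadov,zkm}), but these results place no restriction on the clique number of the host graph. For Folkman numbers we are not aware of an asymptotic upper bound in the literature better than \eqref{eq:old}, even for $s=3$.

We settle the off-diagonal counterpart of the question above: for fixed $s$, Folkman numbers are bounded by a power of Ramsey numbers, and the power does not depend on $s$.

\begin{thm} \label{thm:upper}
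For every fixed integer $s \ge 3$, as $t \to \infty$ we have
\[ F(s,t) \le t^{3s-2+o(1)}. \]
\end{thm}

\noindent
By \eqref{eq:ramsey}, this implies $F(s,t) \le R(s,t)^{7/2+o(1)}$. Our second result shows that forbidding $K_{t+1}$ nevertheless costs more than any power of $\log t$. This remains true if only cliques larger than $Ct$ are forbidden.

\begin{thm} \label{thm:lower}
Let $s \ge 3$ and $C \ge 1$ be fixed, and let $t$ be sufficiently large. Every graph $G$ with $\omega(G) \le Ct$ and $G \to (K_s,K_t)$ has more than
\[ t^{s-1} \exp\left( \frac{\sqrt{\log t}}{3000C} \right) \]
vertices. In particular, $F(s,t)/R(s,t) \to \infty$ as $t \to \infty$.
\end{thm}

\noindent
The two theorems place the exponent of $F(s,t)$ between $s-1$ and $3s-2$. We do not determine its exact value.

Let us describe the main obstacle in the proof of Theorem \ref{thm:upper}. If there is no red $K_s$, the Erd\H{o}s--Szekeres argument finds a large set with few red edges, and one would like to find a blue $K_t$ in it. However, this set is a common neighbourhood of some vertices, so in a $K_{t+1}$-free graph it contains no $K_t$ at all. We therefore build the blue clique from two pieces, using a large constant $j$:
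\begin{enumerate}
\item The Erd\H{o}s--Szekeres argument supplies $t-j$ vertices. They come from a very rich family of cliques, which may have unintended extensions, but only by far fewer than $j$ vertices.
\item The other $j$ vertices come from a graph of constant size. There are so few cliques of this kind that none of them has an unintended common neighbour, and this keeps the clique number at $t$.
\end{enumerate}
To join the two pieces in blue, it turns out to be enough that a constant proportion of the edges between the two kinds of vertices are blue. This follows from a simple count of copies of $K_s$.

In Section \ref{sec:plane} we define the random graph and establish its properties. In Section \ref{sec:upper} we use it twice to prove Theorem \ref{thm:upper}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, which is independent of the other two. All logarithms are natural, and $v(G)$ is the number of vertices of $G$.

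\section{Random graphs on the affine plane}
\label{sec:plane}

Placing a random copy of a given graph on each line of a finite plane is a well-known way of building Ramsey graphs. It was used by Brown and R\"odl \cite{br} and in \cite{kpr} for induced Ramsey problems, and by Dudek and R\"odl \cite{dr} for the vertex-colouring version of Folkman's problem. What is specific to our construction is the graph placed on the lines.

Fix $\eta \in (0,1)$ and a graph $\Lambda$. Let $q$ be a large prime power, put $z = q^{1-\eta}$, and let $H$ be a graph with at most $z$ vertices, which may depend on $q$. We define a graph $L$ on $q$ vertices as follows:
\begin{itemize}
\item On a set $A$, take $\lfloor z/v(\Lambda) \rfloor$ vertex-disjoint copies of $\Lambda$, with no edges between them.
\item On a disjoint set $B$, take the blow-up of $H$ in which each vertex is replaced by an independent set, called a \emph{class}, of size $a = \lfloor z/v(H) \rfloor$.
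\item Add all edges between $A$ and $B$, and add $q - |A| - |B|$ isolated vertices.
\end{itemize}
Note that $z/2 \le |A|,|B| \le z$. The affine plane $\FF_q^2$ has $q^2+q$ lines with $q$ points each, every point lies on $q+1$ lines, and every two points lie on exactly one line. Independently for each line $\ell$, place a copy of $L$ on $\ell$ using a uniformly random bijection, and let $A_\ell$ and $B_\ell$ be the images of $A$ and $B$. We denote the union of these copies by $P = P_\eta(q,H,\Lambda)$.

The graph $P$ has $q^2$ vertices, and each line induces exactly its own copy of $L$. Throughout, `with high probability' refers to $q \to \infty$ with $\eta$ and $\Lambda$ fixed. The first lemma shows that overlaying the copies of $L$ does not spoil the obvious bound on the clique number.

\begin{lem} \label{lem:clique}
Let $w = \lceil 6/\eta \rceil$, $j = 2w$ and $k \ge w^4$. If $\omega(\Lambda) \le j$ and $\omega(H) \le k$, then with high probability $\omega(P) \le k+j$.
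\end{lem}

\begin{proof}
Each pair of points is an edge with probability at most $\rho = 3q^{-\eta}$, and pairs on distinct lines are independent. We claim that with high probability none of the following configurations occurs:
\begin{enumerate}[(a)]
\item a clique of $w$ points, no three of which are collinear;
\item a line $\ell$ and $w$ points outside $\ell$ which have $w^2$ common neighbours on $\ell$;
\item a line $\ell$ and a point outside $\ell$ which has $w$ neighbours in a single copy of $\Lambda$ in $A_\ell$.
\end{enumerate}
The probability of (a) is at most $q^{2w}\rho^{\binom{w}{2}} = o(1)$, as $\eta(w-1) \ge 5$. In (b), at most $\binom{w}{2}$ of the common neighbours are collinear with two of the outside points. Keeping $w$ of the others, we obtain a copy of $K_{w,w}$ whose edges lie on distinct lines. Such a copy exists with probability at most $q^{4w}\rho^{w^2} = o(1)$. For (c), fix $\ell$ and expose its bijection. There are $O(q)$ choices for $w$ points in one copy of $\Lambda$ and at most $q^2$ choices for the outside point, and the $w$ required edges lie on distinct lines other than $\ell$. Summing over $\ell$, the probability of (c) is $O(q^5\rho^w) = o(1)$.

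Suppose that none of (a)--(c) occurs and that $K$ is a clique of size $k+j+1$. A maximal subset of $K$ with no three collinear points has fewer than $w$ points, and the lines it spans cover $K$. Hence some line $\ell$ contains at least $|K|/w^2 \ge w^2$ points of $K$. As (b) does not occur, $|K \setminus \ell| < w$. The clique $K \cap \ell$ lies in $A_\ell \cup B_\ell$, with at most $j$ points in $A_\ell$ and at most $k$ points in $B_\ell$. It follows that $K \setminus \ell \neq \emptyset$ and $|K \cap A_\ell| \ge j - w = w$. Since $K \cap A_\ell$ lies in a single copy of $\Lambda$, we obtain configuration (c), a contradiction.
\end{proof}

We call an edge of $P$ a \emph{cross edge} if it joins $A_\ell$ to $B_\ell$ for some line $\ell$. The cross edges on one line form a bipartite graph, but those on different lines form many evenly distributed copies of $K_s$.

\begin{lem} \label{lem:cross}
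Let $s \ge 3$ and $\eta \le 1/(2s^2)$. With high probability, in every red/blue colouring of the edges of $P$ with no red $K_s$, at least a $1/s^2$ proportion of the cross edges are blue.
\end{lem}

\begin{proof}
Each pair of points is a cross edge with probability $p = |A||B|/\binom{q}{2} \ge q^{-2\eta}/2$, and the set $X$ of cross edges always has size $p\binom{q^2}{2}$. Call a set of $s$ points \emph{generic} if no three of them are collinear. By symmetry, every pair $e$ of points lies in the same number $N = \Theta(q^{2s-4})$ of generic sets. Let $Y_e$ count the generic sets $S \supseteq e$ in which all pairs other than $e$ are cross edges. Then
\[ \mu := \EE[Y_e] = N p^{\binom{s}{2}-1}. \]
Two generic sets $S, S' \supseteq e$ give independent events unless a point of $S' \setminus e$ lies on a line spanned by $S$. For a given $S$ there are $O(N/q)$ such sets $S'$. Our assumption on $\eta$ gives $qp^{s^2-s-2} \to \infty$, so
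\[ \operatorname{Var}(Y_e) = O(N^2/q) = o(\mu^2). \]
Moreover, $Y_e$ does not depend on the bijection of the line containing $e$, and is therefore independent of the event $e \in X$. Thus $\sum_{e \in X} |Y_e - \mu|$ has expectation $o(\mu|X|)$, and by Markov's inequality it is $o(\mu|X|)$ with high probability.

Suppose this is the case, and consider a colouring with no red $K_s$. Let $D$ be the set of blue cross edges. Every generic set all of whose pairs are in $X$ contains an edge of $D$, so
\[ (1-o(1))\frac{\mu|X|}{\binom{s}{2}} \le \frac{1}{\binom{s}{2}} \sum_{e \in X} Y_e \le \sum_{e \in D} Y_e \le \mu|D| + o(\mu|X|). \]
For large $q$ this gives $|D| \ge |X|/s^2$.
\end{proof}

Finally, we show that every large set of points is spread over the classes of most lines. Given a set $U$ of $u$ points, put $\lambda = ua/q^2$. We call a line $\ell$ \emph{unbalanced} for $U$ if some class of $B_\ell$ contains more than $4\lambda$ points of $U$, and \emph{balanced} otherwise.

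\begin{lem} \label{lem:balanced}
Let $u \le q^2$ be an integer such that $\lambda = ua/q^2 \ge \log^2 q$. With high probability, every set $U$ of $u$ points satisfies
\[ \sum_{\ell \text{ unbalanced for } U} |U \cap \ell| \le 2q^2 + \frac{2u^2}{q}. \]
\end{lem}

\begin{proof}
Fix $U$ and write $x_\ell = |U \cap \ell|$. Double counting gives $\sum_\ell x_\ell = u(q+1)$ and $\sum_\ell x_\ell^2 = u^2 + uq$, hence $\sum_\ell (x_\ell - u/q)^2 \le uq$. If $x_\ell > 2u/q$, then $(x_\ell - u/q)^2 \ge x_\ell u/(2q)$. Such lines therefore contribute at most $2q^2$ to the sum in the statement.

If $x_\ell \le 2u/q$, then the number of points of $U$ in a given class of $B_\ell$ is hypergeometric with mean at most $2\lambda$. By Chernoff's inequality, $\ell$ is unbalanced with probability at most $qe^{-2\lambda/3} \le q^{-5}$, independently of the other lines. The probability that some $U$ has $u$ unbalanced lines of this type is at most
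\[ q^{2u} (2q^2)^u q^{-5u} = o(1). \]
If there are fewer than $u$ such lines, they contribute at most $2u^2/q$.
\end{proof}

\section{Small Folkman graphs}
\label{sec:upper}

We now choose the graphs which play the roles of $\Lambda$ and $H$. The order of $\Lambda$ will be a constant, so the qualitative theorem of Folkman suffices for it.

\begin{lem} \label{lem:constant}
For all integers $j \ge s \ge 3$ and every $c \in (0,1)$, there is a graph $\Lambda$ with $\omega(\Lambda) = j$ such that $\Lambda[Y] \to (K_s,K_j)$ for every set $Y$ of at least $c\,v(\Lambda)$ vertices.
\end{lem}

\begin{proof}
By \cite{folkman}, there is a graph $\Lambda_0$ with $\omega(\Lambda_0) = j$ and $\Lambda_0 \to (K_s,K_j)$. By a theorem of Erd\H{o}s and Hajnal \cite{eh}, there is a $v(\Lambda_0)$-uniform hypergraph with no cycles of length two or three in which every set containing at least a $c$ proportion of the vertices contains a hyperedge. Form $\Lambda$ by placing a copy of $\Lambda_0$ on each hyperedge. As there are no short cycles, every clique of $\Lambda$ with at least two vertices lies in one of these copies.
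\end{proof}

For $H$ we need a graph whose maximum cliques cannot be destroyed by deleting most of the vertices and many of the edges. Dudek and R\"odl \cite{dr} constructed $K_{k+1}$-free graphs of order $k^{2+o(1)}$ which are Ramsey for $K_k$ with respect to vertex colourings. The next lemma gives graphs of the same order which also withstand the deletion of $k^{5/2}$ edges. It uses the shift graph, whose maximum independent sets were shown to be hard to hit by Alon \cite{alonhit}.

\begin{lem} \label{lem:robust}
Let $c, \delta \in (0,1)$ and let $k$ be sufficiently large. There is a graph $T$ with $\omega(T) \le k$ and $v(T) \le k^{2+\delta}$ with the following property: for every set $W$ of at least $c\,v(T)$ vertices and every set $E$ of at most $k^{5/2}$ edges, $T[W]$ contains a copy of $K_k$ with no edge in $E$.
\end{lem}

\begin{proof}
Let $q$ be a power of two with $k^{1+\delta/3} \le q < 2k^{1+\delta/3}$, and choose $\eta = \eta(\delta) > 0$ so small that $z = q^{1-\eta} \ge k^{1+\delta/4}$. Let $j = 2\lceil 6/\eta \rceil$ and write $k - j = M^2 + r$ with $0 \le r \le 2M$.

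Let $H_0$ be the graph on the ordered pairs of distinct elements of $[2M]$ in which two pairs are adjacent unless the first entry of one is the second entry of the other. Its cliques are exactly the subsets of the sets $S \times ([2M] \setminus S)$, so $\omega(H_0) = M^2$. If fewer than $M$ vertices are deleted, we can choose $S$ of size $M$ avoiding their first entries, so a clique of size $M^2$ survives. Let $H$ be obtained by joining $H_0$ completely to a complete $r$-partite graph with parts of size $M$. Then $v(H) \le 6k$, $\omega(H) = k-j$, and deleting fewer than $M$ vertices of $H$ always leaves a copy of $K_{k-j}$.

Take $T = P_\eta(q,H,K_j)$. It has $q^2 \le k^{2+\delta}$ vertices, its classes have size $a \ge k^{\delta/5}$, and with high probability $\omega(T) \le k$ by Lemma \ref{lem:clique}.

Fix a set $W$ of at least $cq^2$ points. In each parallel class, at least $cq/2$ lines contain at least $cq/2$ points of $W$. Call such a line $\ell$ \emph{full} if $W$ meets every class of $B_\ell$ and contains at least $M$ of the copies of $K_j$ in $A_\ell$. To estimate the probability of this, take $M$ disjoint groups of $\lceil \sqrt{k} \rceil$ copies of $K_j$ in $A$. If we expose the images of the vertices of $A$ one at a time, each lies in $W$ with conditional probability at least $(cq/2 - z)/q \ge c/4$. Thus $\ell$ fails to be full with probability at most
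\[ \theta := 6k(1-c/2)^a + M\big(1-(c/4)^j\big)^{\sqrt{k}} = o(1). \]
The lines are independent, so the probability that fewer than $cq^2/4$ of them are full is at most $2^{q^2+q}\theta^{cq^2/4} = o(2^{-q^2})$. By the union bound, we may fix $T$ with $\omega(T) \le k$ such that every such $W$ has at least $cq^2/4$ full lines.

Now let $W$ and $E$ be as in the statement. Some full line $\ell$ contains at most $4k^{5/2}/(cq^2) < M$ edges of $E$. The set $W \cap \ell$ contains a copy of $H$ and $M$ disjoint copies of $K_j$, each of which is completely joined to the copy of $H$. Delete one endpoint of each edge of $E$ on $\ell$. A copy of $K_{k-j}$ in $H$ and one of the copies of $K_j$ survive, and together they form the required $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\delta \in (0,1)$ and put
\[ \gamma = \frac{3s}{2} - 1 + 5s\delta, \qquad \eta = \min\left\{ \frac{1}{2s^2}, \frac{\delta}{3\gamma} \right\}, \qquad j = 2\lceil 6/\eta \rceil, \qquad c_0 = \frac{1}{2s^2}. \]
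Let $\Lambda$ be given by Lemma \ref{lem:constant} for $j$, $s$ and $c_0$, and set $c_1 = c_0 2^{-v(\Lambda)}$. None of these depends on $t$. For large $t$, let $k = t-j$, let $T$ be given by Lemma \ref{lem:robust} for $c_1/12$, $\delta$ and $k$, and write $h = v(T) \le t^{2+\delta}$.

Let $q$ be a power of two with $t^\gamma \le q < 2t^\gamma$, so that $q^\eta \le t^{\delta/2}$, and consider $G = P_\eta(q,T,\Lambda)$. Each $B_\ell$ consists of $h$ classes of size $a$, where $ah \ge q^{1-\eta}/2$. Set
\[ u = \lceil qt^{2+2\delta} \rceil, \qquad \lambda = \frac{ua}{q^2}, \qquad \epsilon = t^{-3/2-5\delta}. \]
Then $u \le q^2$ and
\begin{equation} \label{eq:lambda}
\lambda h \ge \tfrac{1}{2} t^{2+2\delta} q^{-\eta} \ge \tfrac{1}{2} t^{2+3\delta/2},
\end{equation}
so $\lambda \ge t^{\delta/2}/2 \ge \log^2 q$. We may therefore fix $G$ satisfying the conclusions of Lemmas \ref{lem:clique}, \ref{lem:cross} and \ref{lem:balanced}. It has clique number at most $t$ and $q^2 \le 4t^{3s-2+10s\delta}$ vertices. As $\delta$ is arbitrary, it remains to show that $G \to (K_s,K_t)$. Consider a colouring with no red $K_s$.

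\paragraph{Choosing $j$ vertices on each line.}
Consider the triples $(\ell,x,\Lambda')$, where $\ell$ is a line, $x \in B_\ell$, and $\Lambda'$ is one of the copies of $\Lambda$ in $A_\ell$. Call a triple \emph{good} if $x$ has at least $c_0 v(\Lambda)$ blue neighbours in $\Lambda'$. By Lemma \ref{lem:cross}, at least a $2c_0$ proportion of the cross edges are blue, so at least a $c_0$ proportion of the triples are good. For a good triple, the choice of $\Lambda$ gives a blue $K_j$ in $\Lambda'$ which lies in the blue neighbourhood of $x$.

For each line $\ell$, choose a copy $\Lambda'$ in $A_\ell$ which occurs in the most good triples. Among the at most $2^{v(\Lambda)}$ blue copies of $K_j$ in $\Lambda'$, let $Q_\ell$ be one with the largest common blue neighbourhood in $B_\ell$, and call this neighbourhood $W_\ell$. If $\ell$ occurs in no good triple, set $W_\ell = \emptyset$. By averaging,
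\begin{equation} \label{eq:W}
\sum_\ell |W_\ell| \ge c_1 ah (q^2+q).
\end{equation}
It now suffices to find a blue $K_k$ in one of the sets $W_\ell$, since together with $Q_\ell$ it forms a blue $K_t$.

\paragraph{Finding a set with few red edges.}
Let $V'$ be the set of points which lie in at least $c_1ah/2$ of the sets $W_\ell$. Every point is on $q+1$ lines, so \eqref{eq:W} gives $|V'| \ge c_1ahq/2 \ge c_1q^{2-\eta}/4$.

Start with $U_0 = V'$. As long as some vertex of $U_0$ has at least $\epsilon|U_0|$ red neighbours in $U_0$, replace $U_0$ by the set of these neighbours. There is no red $K_s$, so this happens at most $s-2$ times. By the choice of $\gamma$, the final set satisfies
\[ |U_0| \ge \epsilon^{s-2}|V'| \ge \frac{c_1}{4} \, q \, t^{2+10\delta-\delta/2} \ge u, \]
and it spans at most $\epsilon|U_0|^2/2$ red edges. By considering a random subset of $U_0$, we find a set $U \subseteq V'$ of exactly $u$ points which spans at most $\epsilon u^2$ red edges. From the definition of $V'$,
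\begin{equation} \label{eq:incidences}
\sum_\ell |W_\ell \cap U| \ge \frac{c_1}{2} ahu = \frac{c_1}{2} \lambda h q^2.
\end{equation}

\paragraph{Finding the remaining $k$ vertices.}
We discard two types of lines. First, by Lemma \ref{lem:balanced}, the lines which are unbalanced for $U$ contribute at most
\[ 2q^2 + \frac{2u^2}{q} = O\big(q^2 + qt^{4+4\delta}\big) = o(\lambda hq^2) \]
to the sum in \eqref{eq:incidences}, where we used \eqref{eq:lambda} and $q \ge t^{7/2+15\delta}$. Second, the number of lines $\ell$ for which $U \cap \ell$ spans more than $k^{5/2}$ red edges is at most $\epsilon u^2/k^{5/2} = O(q^2t^{-\delta})$. Each balanced line contributes at most $4\lambda h$, so the balanced lines of this type also contribute $o(\lambda hq^2)$ in total.

Consequently, there is a balanced line $\ell$ such that $|W_\ell \cap U| \ge c_1\lambda h/3$ and $U \cap \ell$ spans at most $k^{5/2}$ red edges. The set $W_\ell \cap U$ meets at least $c_1h/12$ classes of $B_\ell$. Taking one of its points from each of these classes, we obtain a copy of an induced subgraph of $T$ with at least $c_1h/12$ vertices and at most $k^{5/2}$ red edges. By the choice of $T$, it contains a blue $K_k$.
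\end{proof}

\section{Separating Folkman numbers from Ramsey numbers}
\label{sec:lower}

To prove Theorem \ref{thm:lower}, we map $G$ to a $K_s$-free graph with small independence number and pull the colouring back. If $G$ has many large vertex sets with small clique number, we gain by mapping each of them to a single vertex. If it has none, we show that $G$ has so few large cliques that a random map works. Combining a count of this kind with a random map follows an idea of Alon and R\"odl \cite{ar}.

The count rests on the following lemma. Its proof adapts the random independent set argument of Shearer \cite{shearer} and Alon \cite{alonsparse}.

\begin{lem} \label{lem:independent}
Let $\Delta$ be sufficiently large, and let $m \ge g \ge \log \Delta$ be integers. Suppose that $H$ is a graph with maximum degree at most $\Delta$ in which every set of $m$ vertices contains an independent set of size $g$. Then
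\[ \alpha(H) \ge \frac{v(H) \log \Delta}{40 \Delta \log m}. \]
\end{lem}

\begin{proof}
Put $\beta = \log\Delta/(10\log m)$. For $X \subseteq V(H)$, let $i(X)$ be the number of independent subsets of $X$, including the empty set, and let $\bar\alpha(X)$ be their average size. We first show that
\begin{equation} \label{eq:average}
i(X) \ge \sqrt{\Delta} \quad \Longrightarrow \quad \bar\alpha(X) \ge \beta.
\end{equation}
At least half of the independent subsets have size at most $2\bar\alpha(X)$, so $i(X) \le 2(|X|+1)^{2\bar\alpha(X)}$. If $|X| < m^2$, this gives $\sqrt{\Delta}/2 \le m^{4\bar\alpha(X)}$, and \eqref{eq:average} follows. If $|X| \ge m^2$, then double counting the independent $g$-sets inside the $m$-subsets of $X$ gives
\[ i(X) \ge \binom{|X|}{g} \Big/ \binom{m}{g} \ge \left( \frac{|X|}{m} \right)^g \ge |X|^{g/2}. \]
As $i(X) \le |X|^{1+4\bar\alpha(X)}$, we get $\bar\alpha(X) \ge (g/2-1)/4 \ge g/10 \ge \beta$.

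Now let $I$ be a uniformly random independent set of $H$. Fix a vertex $x$ and condition on $I' = I \setminus (N(x) \cup \{x\})$. Let $X$ be the set of neighbours of $x$ with no neighbour in $I'$. Then $I \setminus I'$ is equally likely to be $\{x\}$ or any one of the independent subsets of $X$. Hence the conditional expectation of $\Delta|I \cap \{x\}| + |I \cap N(x)|$ is
\[ \frac{\Delta + i(X)\bar\alpha(X)}{i(X)+1}. \]
This is at least $\sqrt{\Delta}/2 \ge \beta/2$ if $i(X) < \sqrt{\Delta}$, and at least $\beta/2$ otherwise by \eqref{eq:average}. Summing over $x$, we obtain $2\Delta \, \EE|I| \ge \beta v(H)/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put
\[ \tau = \frac{\sqrt{\log t}}{1000C}, \qquad n = t^{s-1}e^{\tau/3}, \qquad m = \big\lceil e^{\sqrt{\log t}} \big\rceil, \qquad g = \lceil s \log t \rceil, \qquad b = \left\lfloor \frac{t}{2g} \right\rfloor. \]
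Let $G$ be a graph with $v(G) \le n$ and $\omega(G) \le Ct$. We colour its edges with no red $K_s$ and no blue $K_t$.

Let $J$ be a $K_s$-free graph on $N = R(s,b)-1$ vertices with $\alpha(J) < b$. By \eqref{eq:ramsey},
\[ \frac{t^{s-1}}{(\log t)^{3s}} \le N < t^{s-1}. \]
Take a maximal family of disjoint $m$-subsets of $V(G)$, none of which contains $K_g$. Let $V_1$ be their union and let $V_2 = V(G) \setminus V_1$. The family has at most $n/m \le N$ members, and every $m$-subset of $V_2$ contains $K_g$.

\paragraph{Counting cliques in $V_2$.}
Let $H$ be the complement of $G[V_2]$, and put $r = \lceil t/2 \rceil$ and $f = \lfloor r/2 \rfloor$. Consider $W \subseteq V_2$ with $|W| \ge t^{3/2}$, and let $\Delta$ be the maximum degree of $H[W]$. From $|W|/(\Delta+1) \le \alpha(H) \le Ct$ and $\Delta \le n$, we have $t^{1/3} \le \Delta \le t^s$. Thus Lemma \ref{lem:independent} applies to $H[W]$, and it gives
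\begin{equation} \label{eq:degree}
\Delta \ge \frac{|W| \log \Delta}{40Ct \log m} \ge \frac{|W| \sqrt{\log t}}{240Ct} \ge \frac{\tau}{f}|W|.
\end{equation}

We now run the container algorithm of Kleitman and Winston \cite{kw}. Given an independent $r$-set $I$ of $H$, start with $W = V_2$ and $S = \emptyset$, and repeat the following until $|S| = f$:
\begin{itemize}
\item Take a vertex $x$ of maximum degree in $H[W]$, breaking ties by a fixed order of $V_2$.
\item If $x \notin I$, delete $x$ from $W$. If $x \in I$, add $x$ to $S$ and delete $x$ and its $H$-neighbours from $W$.
\end{itemize}
Throughout the process $I \setminus S \subseteq W$, and the final set $W$ is determined by the final set $S$. By \eqref{eq:degree}, each addition to $S$ made while $|W| \ge t^{3/2}$ multiplies $|W|$ by at most $1-\tau/f$. At the end we therefore have $|W| \le \max\{t^{3/2}, ne^{-\tau}\} = ne^{-\tau}$. It follows that the number of copies of $K_r$ in $G[V_2]$ is at most
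\begin{equation} \label{eq:count}
\frac{n^f}{f!} \cdot \frac{(ne^{-\tau})^{r-f}}{(r-f)!} \le \left( \frac{2en}{r} \right)^r e^{-\tau r/2} \le \left( 4e \, t^{s-2} e^{-\tau/6} \right)^r.
\end{equation}

\paragraph{Constructing the colouring.}
The graph $J$ has at most $(N+1)^b \le t^{sb} \le e^r$ independent sets, each of size less than $b$. Hence a uniformly random map $\psi \colon V_2 \to V(J)$ sends a given $r$-set into an independent set with probability at most
\[ e^r \left( \frac{b}{N} \right)^r \le \left( e \, t^{2-s} (\log t)^{3s} \right)^r. \]
By \eqref{eq:count}, the expected number of copies of $K_r$ in $G[V_2]$ for which this happens is at most
\[ \left( 4e^2 (\log t)^{3s} e^{-\tau/6} \right)^r < 1. \]
Fix a map $\psi$ with no such copy. Extend it to $V_1$ by sending each $m$-set of our family to a single vertex of $J$, with different sets going to different vertices.

Colour an edge $xy$ of $G$ red if $\psi(x)\psi(y)$ is an edge of $J$, and blue otherwise. There is no red $K_s$, since $J$ is $K_s$-free. Every blue clique is mapped into an independent set of $J$. It therefore has at most $r-1 < t/2$ vertices in $V_2$. It also meets fewer than $b$ of the $m$-sets, each in fewer than $g$ vertices, so it has fewer than $bg \le t/2$ vertices in $V_1$. Hence there is no blue $K_t$.
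\end{proof}

\end{document}
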